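\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SM}{\mathcal{M}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\codim}{codim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\title{Division groups and the pole order spectral sequence of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

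\begin{document}

\begin{abstract}
We show that the pole order spectral sequence of a hyperplane arrangement degenerates at the third page in any number of variables, and that from four variables on it need not degenerate at the second. This disproves two conjectures of Dimca and Sticlaru. The conjectures do hold for essential tame arrangements with a prime number of hyperplanes, and neither tameness nor primality can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in S:=\C[x_1,\dots,x_n]$ be a reduced homogeneous polynomial of degree $d\ge 2$, and let $\Omega^\bullet$ be the algebra of polynomial forms, graded by $\deg x_i=\deg \dif x_i=1$. A form annihilated by $\dif f$ need not be divisible by $\dif f$. The obstruction lies in the \emph{division groups} of de Rham \cite{Rha54} and K.~Saito \cite{KSa76},
\[
\SD^p(\dif f):=A^p/\,\dif f\wedge\Omega^{p-1},\qquad A^p:=\{\omega\in\Omega^p \mid \dif f\wedge\omega=0\}.
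\]
The de Rham differential acts on these groups. If it kills the class of $\omega_0$, we can divide $\dif\omega_0$ by $\dif f$, differentiate the quotient, and try to divide again:
\begin{equation}\label{eq:chain}
\dif f\wedge\omega_0=0,\qquad \dif\omega_0=\dif f\wedge\omega_1,\qquad \dif\omega_1=\dif f\wedge\omega_2,\qquad\dots
\end{equation}
Each step lowers the degree by $d$. The obstructions to continuing are the differentials $\delta_r$ of the \emph{pole order spectral sequence} $E_r^p$, which starts at $E_1^p=\SD^p(\dif f)$ and converges to the reduced cohomology $\widetilde H^{p-1}(F)$ of the Milnor fiber $F=\{f=1\}$ (see \cite[Chapter 6]{Dim92} and \cite{DiSa}). It links several invariants of $f$:
\begin{itemize}
\item $E_1^n$ is the Jacobian algebra, and $E_1^{n-1}$ is the module of non-trivial Jacobian syzygies;
\item $E_\infty$ describes the monodromy of $F$ and the pole order filtration on its cohomology;
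\item if $E_\infty^n$ is non-zero in degree $j$, then $-j/d$ is a root of the Bernstein--Sato polynomial of $f$ \cite{MSa07}.
\end{itemize}
Each graded piece of $E_2$ can be found by linear algebra with the Jacobian syzygies. Computations of the last two invariants therefore rely on knowing that $E_2=E_\infty$; see e.g.\ \cite{DS20,JS26}.

If the projective hypersurface $f=0$ has isolated singularities, M.~Saito proved that $E_2=E_\infty$ exactly when they are weighted homogeneous \cite{MSa16}. This covers hyperplane arrangements in three variables. Dimca and Sticlaru, who trace the question back to Terao \cite{Ter78}, proposed the following extension. We write $H^\bullet(F)_k$ for the subspace on which $x\mapsto\zeta x$ acts by $\zeta^k$ whenever $\zeta^d=1$.

\begin{conjecture}[{\cite[Conjectures 1.1 and 3.8]{DS20}}]\label{conj}
Let $f$ define a hyperplane arrangement or a locally quasi-homogeneous free divisor. Then:
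\begin{enumerate}
\item[(a)] the pole order spectral sequence degenerates at $E_2$;
\item[(b)] $\dim (E_2^n)_k+\dim (E_2^n)_{k+d}=\dim H^{n-1}(F)_k$ for $1\le k<d$.
\end{enumerate}
\end{conjecture}

Part (b) is the assumption behind their algorithm for the monodromy. They checked it in examples and proved its counterpart for $k=d$. For essential arrangements in four variables M.~Saito showed that the spectral sequence degenerates at $E_3$, and almost at $E_2$ \cite{MSa19}. To our knowledge the conjecture has remained open for every $n\ge4$.

In this paper we determine the page at which degeneration takes place. The answer is phrased in terms of the \emph{Brieskorn modules} \cite{BS07}, which are graded $\C[f]$-modules, and their torsion:
\[
\SH^p:=H^p(A^\bullet,\dif),\qquad T^p:=\ker\big(\SH^p\to\SH^p[1/f]\big).
\]
All our arrangements are central and reduced. An \emph{edge} $X$ is an intersection of hyperplanes, and $m_X$ is the number of hyperplanes containing it. An arrangement is \emph{essential} if $0$ is an edge. It is \emph{tame} if the module $\Omega^p(\log f)$ of logarithmic forms has projective dimension at most $p$ for all $p$. Free arrangements are tame. Our main theorem reads:

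\begin{theorem}\label{main}
For arrangements of $d\ge2$ hyperplanes in $\C^n$ the following hold.
\begin{enumerate}
\item The page $E_2$ vanishes in degrees $\ge 2d-1$, and the spectral sequence degenerates at $E_3$. The image of $\delta_2$ in $E_2^p$ is isomorphic to $T^p$ and lies in degrees $\le d-2$.
\item Let the arrangement be essential and tame, and let $1\le k<d$. If
\begin{equation}\label{eq:nonres}
(1-k/d)\,m_X\notin\Z_{\ge2}\qquad\text{for all edges }X\ne0,
\end{equation}
then $T^p_k=0$ for all $p$. In particular, if $d$ is prime the spectral sequence degenerates at $E_2$.
\item For every $n\ge4$ there is a free indecomposable arrangement in $\C^n$ with $\delta_2\neq0$. For $n=4$ the rank of $\delta_2$ is unbounded, and ten hyperplanes suffice for it to be non-zero: if
\[
f=x_1x_2(x_1+x_2)(x_1^3-x_3^3)(x_2^4-x_4^4),
\]
then $T^4$ has Hilbert--Poincar\'e series $t^5+t^6$.
\item There is an essential arrangement of $11$ hyperplanes in $\C^5$ with $T^5_7\ne0$.
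\end{enumerate}
\end{theorem}

\begin{remark}
Free arrangements are locally quasi-homogeneous free divisors. So (3) refutes Conjecture \ref{conj}(a) for both classes, in the least possible number of variables. Part (1) extends the $E_3$-degeneration of \cite{MSa19} to all $n$. It also gives unconditionally the vanishing $(\star)$ of \cite[Remark 3.5]{DS20}.
\end{remark}

The torsion is exactly the error in Conjecture \ref{conj}(b), which therefore fails as well.

\begin{corollary}\label{cor:top}
For every arrangement and $1\le k<d$ we have
\[
\dim (E_2^n)_k+\dim (E_2^n)_{k+d}=\dim H^{n-1}(F)_k+\dim T^n_k.
\]
\end{corollary}

For the second class in the conjecture we get the same optimal page.

\begin{corollary}\label{cor:free}
If $f$ defines a locally quasi-homogeneous free divisor, then its pole order spectral sequence degenerates at $E_3$.
\end{corollary}

\subsection*{Strategy of the proof of Theorem \ref{main}}

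Our argument resembles the scheme by which Toussaint and Zeiser \cite{TZ24} computed the formal Poisson homology of the Lefschetz singularity. Faced with a non-zero division group, they find which of its classes are compatible with the de Rham differential, correct a given form by such classes, divide, and continue in lower degree. They then count the remaining classes with Hilbert--Poincar\'e series. For a single function this descent is \eqref{eq:chain}.

For arrangements, the correction can be made in all degrees $\ge 2d-1$. We deduce this from Bath's twisted logarithmic comparison theorem \cite{Bat24}, which is the main external input for (1) and (2). The link between degeneration and torsion is due to Dimca and Saito \cite{DiSa}.

Below that degree we count. We allow arbitrary weights on the hyperplanes, since torsion is then easy to produce, and we return to equal weights by attaching pencils of hyperplanes in new variables. This operation is a parallel connection \cite{FP02}. Denham and Suciu used it to pass from multiarrangements to reduced ones when studying the homology of Milnor fibers \cite{DeSu14}. The new point is that it splits the top Brieskorn module, together with its torsion, into a direct sum (Proposition \ref{prop:attach}).

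We have no general formula for the torsion, and the following is left open.

\begin{question}
Does the intersection lattice of a free arrangement determine the numbers $\dim T^p_k$? Do they vanish for reflection arrangements?
\end{question}

\subsection*{Organization of the paper}

Section \ref{sec:interpretation} exhibits a non-zero $\delta_2$ by hand and comments on the examples. Section \ref{sec:prel} describes the pages and states the results we quote. The descent is carried out in Section \ref{sec:division}. Section \ref{sec:kernel} studies the kernel of $\SH^p\to\SH^p[1/f]$, and Section \ref{sec:series} counts it in our examples. Theorem \ref{main} is proved in Section \ref{sec:proof} and the two corollaries in Section \ref{sec:cor}.

\section{An interpretation of the results}\label{sec:interpretation}

Throughout, $R=\sum x_i\partial_i$ is the Euler vector field and $\mu=\dif x_1\wedge\dots\wedge\dif x_n$.

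\subsection{The volume form as a boundary}

The failure of Conjecture \ref{conj}(a) can be checked directly.

\begin{proposition}\label{prop:volume}
For $n\ge4$ consider the arrangement of $d=3n$ hyperplanes
\[
f=x_1x_2(x_1+x_2)(x_1^2-x_3^2)(x_2^7-x_4^7)\prod_{i=5}^n(x_2^3-x_i^3).
\]
It is indecomposable, and $[\mu]\in E_2^n$ is non-zero and lies in the image of $\delta_2$.
\end{proposition}

\begin{proof}
The rational vector field $\theta=\frac{x_1+x_2}{x_1}(x_1\partial_1+x_3\partial_3)$ satisfies
\[
\dv\theta=2+\frac{x_2}{x_1},\qquad \frac{\theta(f)}{f}=4+3\,\frac{x_2}{x_1}.
\]
The field $\theta_0:=f\theta-\frac1d\theta(f)R$ is polynomial and kills $f$. As $n/d=1/3$, its divergence is
\[
\dv\theta_0=f\dv\theta-\tfrac13\theta(f)=\tfrac23f.
\]
So $\omega_0=\iota_{\theta_0}\mu$ and $\omega_1=\frac{2}{3d}\iota_R\mu$ satisfy the first two equations of \eqref{eq:chain}, and $\delta_2[\omega_0]=[\dif\omega_1]=\frac29[\mu]$.

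In degree $n$, the group $E_2^n$ is $\C\mu$ modulo the forms $(\dv\xi)\mu$, where $\xi$ is a linear vector field with $\xi(f)=0$. Any linear field tangent to the arrangement has each linear factor of $f$ as an eigenvector. Three factors spanning a plane have the same eigenvalue. Applying this to $x_1,x_2,x_1+x_2$, and then to $x_1$ or $x_2$ together with two factors involving $x_i$ for $i\ge3$, shows that the field is a multiple of $R$. Hence the arrangement is indecomposable, $\xi=0$, and $[\mu]\ne0$.
\end{proof}

The identity $\dv\theta_0=\frac23f$ also says that $\iota_R\mu$ is exact on $F$, by Lemma \ref{lem:log} below. Showing that this form is \emph{not} exact is a standard way to prove that $-n/d$ is a root of the Bernstein--Sato polynomial of an indecomposable arrangement; see \cite{BMT11,BSY11}, and \cite{Wu26} for recent work on this problem. That method thus fails for a reduced arrangement in $\C^4$, although $-n/d$ is a root here by Walther's theorem for tame arrangements \cite{Wal17}. A related phenomenon was found by Veys in the appendix to \cite{BSY11}: there are indecomposable arrangements for which $-n/d$ is not a pole of the topological zeta function.

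\subsection{Two sources of torsion}

The examples in Theorem \ref{main}(3) are free, so they must violate \eqref{eq:nonres}. In Proposition \ref{prop:volume} the edge $x_1=x_3=0$ has $(1-k/d)m_X=\frac23\cdot3=2$, and the field $\theta$ is built from this edge.

The example in Theorem \ref{main}(4) satisfies \eqref{eq:nonres} for every $k$, so it is not tame. It is built from the \emph{bracelet}, the non-tame arrangement for which Walther found that the annihilator of $f^s$ is not generated by derivations \cite{Wal17}. Here we detect the torsion by a dimension count.

\section{Preliminaries}\label{sec:prel}

\subsection{The spectral sequence}\label{sec:pages}

For $\omega\in\Omega^p_j$, and more generally for rational forms of degree $j$, we have
\begin{equation}\label{eq:cartan}
\dif\iota_R\omega+\iota_R\dif\omega=j\cdot\omega,\qquad \dif f\wedge\iota_R\omega+\iota_R(\dif f\wedge\omega)=d\cdot f\omega.
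\end{equation}
In particular, closed polynomial forms of positive degree are exact.

The pole order spectral sequence belongs to the complex $(\Omega^\bullet,\dif-\dif f\wedge\,)$, filtered by giving $\Omega^p_j$ the level $j-pd$. Explicitly, $E_r^p=Z_r^p/B_r^p$, where $Z_r^p$ consists of the forms $\omega_0$ for which \eqref{eq:chain} can be solved up to $\omega_{r-1}$, and
\[
\delta_r:(E_r^p)_j\to(E_r^{p+1})_{j-(r-1)d},\qquad \delta_r[\omega_0]=[\dif\omega_{r-1}].
\]
We only need the second page, for which
\begin{equation}\label{eq:page2}
Z_2^p=\{\omega\in A^p\mid \dif\omega\in\dif f\wedge\Omega^p\},\qquad B_2^p=\dif f\wedge\Omega^{p-1}+\dif A^{p-1}.
\end{equation}
The group denoted $E_r^{s,t}(f)_k$ in \cite{DS20} is our $(E_r^{s+t+1})_{td+k}$.

\subsection{Logarithmic comparison theorems}

A rational form $\sigma$ belongs to $\Omega^p(\log f)$ if $f\sigma$ and $\dif f\wedge\sigma$ are polynomial. For $\lambda\in\C$ let
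\[
\SL^\bullet_\lambda\subset\SM^\bullet_\lambda
\]
be the complexes of analytic sheaves on $\C^n$ of logarithmic forms and of meromorphic forms with poles along $f=0$. Both carry the differential $\nabla_\lambda=\dif+\lambda\frac{\dif f}{f}\wedge\,$. We use Bath's theorem in the case of equal weights.

\begin{theorem}[\cite{Bat24}]\label{thm:bath}
Let $f$ define an arrangement. If $\lambda m_X\notin\Z_{\ge\min(2,\codim X)}$ for every edge $X$, then $\SL^\bullet_\lambda\subset\SM^\bullet_\lambda$ is a quasi-isomorphism.
\end{theorem}

The next result is needed only for Corollary \ref{cor:free}.

\begin{theorem}[\cite{CN09,NM15}]\label{thm:free}
Let $f$ define a locally quasi-homogeneous free divisor, with Bernstein--Sato polynomial $b_f$. If $b_f(\lambda-i)\ne0$ for all integers $i\ge2$, then $\SL^\bullet_\lambda\subset\SM^\bullet_\lambda$ is a quasi-isomorphism. Moreover, all roots of $b_f$ lie in the interval $(-2,0)$.
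\end{theorem}

\subsection{Non-resonance}

For Theorem \ref{main}(4) we need a special case of the vanishing theorem of Libgober and of Cohen, Dimca and Orlik.

\begin{theorem}[\cite{Lib02,CDO03}]\label{thm:nonres}
Let $f$ define an essential arrangement with complement $U\subset\PP^{n-1}$, and let $k$ be prime to $d$. Then $H^i(F)_k=0$ for $i<n-1$, and $\dim H^{n-1}(F)_k=|\chi(U)|$.
\end{theorem}

\section{Division groups}\label{sec: division}\label{sec:division}

In this section $f$ is any reduced homogeneous polynomial. For $j\in\Z$ put $\lambda=1-j/d$. Let $L^\bullet(j)\subset M^\bullet(j)$ be the parts of degree $j-d$ of $\Omega^\bullet(\log f)\subset\Omega^\bullet[1/f]$, with differential $\nabla_\lambda$.

\begin{lemma}\label{lem:log}
There are isomorphisms, compatible with the maps induced by the inclusions,
\[
H^p(L^\bullet(j))\simeq\SH^p_j\oplus\SH^{p+1}_j,\qquad H^p(M^\bullet(j))\simeq\SH^p[1/f]_j\oplus\SH^{p+1}[1/f]_j.
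\]
If $\SL^\bullet_\lambda\subset\SM^\bullet_\lambda$ is a quasi-isomorphism, then $\SH^p_j\to\SH^p[1/f]_j$ is bijective for all $p$. Finally, $\omega\mapsto\iota_R\omega|_F$ induces an isomorphism $\SH^p[1/f]_j\simeq H^{p-1}(F)_j$.
\end{lemma}

\begin{proof}
By the second identity in \eqref{eq:cartan}, the map
\[
A^p_j\oplus A^{p+1}_j\to L^p(j),\qquad(\omega,\omega')\mapsto(\omega+\iota_R\omega')/f
\]
is bijective, with inverse $\sigma\mapsto\frac1d(\dif f\wedge\iota_R\sigma,\ \dif f\wedge\sigma)$. Both identities together give
\[
\nabla_\lambda\big((\omega+\iota_R\omega')/f\big)=(\dif\omega-\iota_R\dif\omega')/f.
\]
The same formulas hold after inverting $f$. This proves the first statement, because $\dif$ is $\C[f^{\pm1}]$-linear on $A^\bullet[1/f]$.

Taking homogeneous components shows that $L^\bullet(j)\subset M^\bullet(j)$ is a direct summand of the inclusion of the stalks of $\SL^\bullet_\lambda\subset\SM^\bullet_\lambda$ at the origin. The second statement follows.

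Lastly, $\iota_R$ identifies $A^p[1/f]_j$ with the $(p-1)$-forms of degree $j$ on $\{f\neq0\}$ that are killed by $\iota_R$. Restriction to $F$ identifies these with the algebraic forms on $F$ of character $\zeta^j$. Elements of $A^p[1/f]$ restrict to zero on $F$, so by \eqref{eq:cartan} the resulting map commutes with $\dif$ up to sign. Now apply the algebraic de Rham theorem to the smooth affine variety $F$.
\end{proof}

One step of the descent is inverse, up to a constant, to multiplication by $f$.

\begin{lemma}\label{lem:divide}
Let $\xi\in\Omega^{p-1}_j$ with $j\ge1$ and $\dif\xi\in A^p$. Then $[\dif f\wedge\xi]=\frac dj\cdot f\,[\dif\xi]$ in $\SH^p$.
\end{lemma}

\begin{proof}
The form $\xi-\frac1j\iota_R\dif\xi$ is closed of positive degree, so it equals some $\dif\zeta$. By \eqref{eq:cartan},
\[
\dif f\wedge\xi=\tfrac dj\cdot f\,\dif\xi-\dif(\dif f\wedge\zeta),
\]
and $\dif f\wedge\zeta\in A^{p-1}$.
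\end{proof}

\begin{proposition}\label{prop:descent}
Let $1\le j_0\le d$, and assume that $\SH^p_j\to\SH^p[1/f]_j$ is bijective for all $p$ and all $j\ge j_0$. Then:
\begin{enumerate}
\item $T^p$ is the kernel of $f$ on $\SH^p$, and it lies in degrees $<j_0$;
\item $(E_2^p)_j=0$ for $j\ge j_0+d$, and $\delta_r=0$ for $r\ge3$;
\item $(E_2^p)_k=\SH^p_k$ for $k<d$, and the image of $\delta_2$ in $E_2^p$ is $T^p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $p\ge1$, because $A^0=0$. By assumption $T^p$ lies in degrees $<j_0$. Multiplication by $f$ raises the degree above $d$, which gives (1).

For (2), let $\omega\in Z_2^p$ have degree $j\ge j_0+d$, and write $\dif\omega=\dif f\wedge\omega_1$. Differentiating shows that $\dif\omega_1\in A^{p+1}$. By Lemma \ref{lem:divide}, the class $f[\dif\omega_1]$ is a multiple of $[\dif\omega]=0$. As $\dif\omega_1$ has degree $j-d\ge j_0$, part (1) gives $\dif\omega_1=\dif\omega'$ with $\omega'\in A^p$. Write $\omega_1-\omega'=\dif\zeta$. The corrected form $\widetilde\omega=\omega+\dif f\wedge\zeta$ is closed:
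\[
\dif\widetilde\omega=\dif f\wedge(\omega_1-\dif\zeta)=\dif f\wedge\omega'=0.
\]
By assumption $f:\SH^p_{j-d}\to\SH^p_j$ is bijective. Hence $\widetilde\omega\in fA^p+\dif A^{p-1}$. Since $fA^p\subset\dif f\wedge\Omega^{p-1}$ by \eqref{eq:cartan}, we get $\omega\in B_2^p$. Thus $E_2$ lies in degrees between $1$ and $2d-1$. For $r\ge3$ the map $\delta_r$ lowers the degree by at least $2d$, so it vanishes.

For (3), note that $\dif f\wedge\Omega^\bullet$ is zero in degrees $k<d$. So \eqref{eq:page2} gives $(E_2^p)_k=\SH^p_k$. By (2), the image of $\delta_2$ lies in these degrees. Any class in $\SH^p_k$ can be written as $[\dif\omega_1]$. It is in the image of $\delta_2$ exactly when $\omega_1$ can be chosen with $\dif f\wedge\omega_1\in\dif A^{p-1}$. By Lemma \ref{lem:divide} this means $f[\dif\omega_1]=0$.
\end{proof}

\section{Kernel of the comparison map}\label{sec:kernel}

We now study the kernel $T^p_k$ of $\SH^p_k\to\SH^p[1/f]_k$ for arrangements and $1\le k<d$.

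\subsection{Tame arrangements}

\begin{proposition}\label{prop:tame}
If the arrangement is essential and tame and \eqref{eq:nonres} holds, then $T^p_k=0$ for all $p$.
\end{proposition}

\begin{proof}
Put $\lambda=1-k/d\in(0,1)$ and $Y=\C^n\setminus\{0\}$. Note that $n\ge2$, since $d\ge2$. Near a point $x\in Y$ the polynomial $f$ is a unit $u$ times the equation of the hyperplanes through $x$. Multiplication by a branch of $u^\lambda$ identifies $\SL^\bullet_\lambda\subset\SM^\bullet_\lambda$ with the corresponding complexes for this subarrangement. Its edges are non-zero edges of the original arrangement, so by \eqref{eq:nonres} Theorem \ref{thm:bath} applies to it. Hence $\SL^\bullet_\lambda\subset\SM^\bullet_\lambda$ is a quasi-isomorphism on $Y$.

We have $H^q(Y,\mathcal O)=0$ for $0<q<n-1$, and $\SL^p_\lambda$ has a free resolution of length at most $p$. Therefore
\[
H^q(Y,\SL^p_\lambda)=0\qquad\text{for } q\ge1,\ p+q\le n-2.
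\]
In the hypercohomology spectral sequence, these are all the terms that can map to the bottom row in total degree $s\le n-1$. So the edge map
\[
H^s\big(\Gamma(Y,\SL^\bullet_\lambda)\big)\to\mathbb H^s(Y,\SL^\bullet_\lambda)\simeq\mathbb H^s(Y,\SM^\bullet_\lambda)
\]
is injective for $s\le n-1$. By Hartogs' theorem, logarithmic forms on $Y$ extend to $\C^n$. Taking homogeneous components then shows that $L^\bullet(k)$ is a direct summand of $\Gamma(Y,\SL^\bullet_\lambda)$.

It follows that $H^s(L^\bullet(k))\to\mathbb H^s(Y,\SM^\bullet_\lambda)$ is injective. This map factors through $H^s(M^\bullet(k))$. By Lemma \ref{lem:log} we get $T^{s+1}_k=0$ for all $s\le n-1$.
\end{proof}

\subsection{Weights}

Let $\SA$ be an arrangement with linear forms $\ell_H$, and let $\Der(\SA)$ be the module of polynomial vector fields tangent to all its hyperplanes. For weights $w=(w_H)\in\C^\SA$ we set $|w|=\sum w_H$, $\ell^w=\prod\ell_H^{w_H}$ and
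\[
\dv_w\theta:=\dv\theta+\sum_H w_H\frac{\theta(\ell_H)}{\ell_H},\qquad\text{so that}\qquad\dif(\ell^w\iota_\theta\mu)=(\dv_w\theta)\,\ell^w\mu.
\]
We define vector spaces
\[
G(\SA,w):=S/\dv_w\Der(\SA),\qquad G^*(\SA,w):=S[1/f]/\dv_w\Der(S[1/f]),
\]
and we let $T(\SA,w)$ be the kernel of $G(\SA,w)\to G^*(\SA,w)$. The space $G^*(\SA,w)$ is the top cohomology of the algebraic de Rham complex of $\{f\ne0\}$ twisted by $\ell^w$. For homogeneous $g$ we have
\begin{equation}\label{eq:euler}
\dv_w(gR)=(n+|w|+\deg g)\,g.
\end{equation}
So all three spaces are concentrated in degree $N=-n-|w|$, and in this degree the multiples of $R$ impose no relation.

Recall that $\Der(\SA)=SR\oplus\{\theta\mid\theta(f)=0\}$, and that $\theta\mapsto\iota_\theta\mu$ identifies the second summand with $A^{n-1}$. If all weights equal $-k/d$, then $N=k-n$ and $g\mapsto g\mu$ gives
\begin{equation}\label{eq:equal}
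G(\SA,w)\simeq\SH^n_k,\qquad G^*(\SA,w)\simeq\SH^n[1/f]_k,\qquad T(\SA,w)\simeq T^n_k.
\end{equation}

\subsection{Attaching a pencil}

Let $\SB$ be an arrangement in $\C^n$ with weights $w$, and let $\ell$ be the linear form of one of its hyperplanes $H_0$. Take a new variable $y$ and distinct numbers $c_1,\dots,c_e$ with $e\ge2$, and put $h=\prod(y-c_i\ell)$. Let $\SA$ be the arrangement in $\C^{n+1}$ formed by the hyperplanes of $\SB$ and the factors of $h$. We extend $w$ by giving each new hyperplane the weight $-\alpha$, where $0<\alpha<1$. For $j\ge0$ let $w[j]$ be the weights on $\SB$ obtained by adding $j+1-e\alpha$ to $w_{H_0}$.

\begin{proposition}\label{prop:attach}
If $\SB$ is free, so is $\SA$. For any $\SB$, the map $(g_j)\mapsto\sum g_jy^j$ induces an isomorphism
\[
\bigoplus_{j=0}^{e-2}G(\SB,w[j])\simeq G(\SA,w),
\]
and likewise for $G^*$ and for $T$.
\end{proposition}

\begin{proof}
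A field $\theta\in\Der(\SB)$ lifts to $\widetilde\theta=\theta+\frac{\theta(\ell)}{\ell}\,y\partial_y\in\Der(\SA)$. Given an element of $\Der(\SA)$, we can subtract a combination of fields $y^j\widetilde\theta$ so that only a multiple of $\partial_y$ remains. Its coefficient is then divisible by $h$. Thus
\[
\Der(\SA)=\big(\C[y]\otimes\Der(\SB)\big)\oplus S[y]\cdot h\partial_y,
\]
which proves the claim on freeness. For $g\in S$ we compute
\begin{align}
\dv_w(y^j\widetilde\theta)&=y^j\dv_{w[j]}\theta,\label{eq:horizontal}\\
\dv_w(g\,y^jh\partial_y)&=g\,r_j,\qquad r_j:=\partial_y(y^jh)-\alpha\,y^j\partial_yh.\label{eq:vertical}
\end{align}
Here $r_j$ is a form of degree $j+e-1$ in $(y,\ell)$, and its leading coefficient in $y$ is $j+e(1-\alpha)\ne0$. Hence the quotient of $S[y]$ by the relations \eqref{eq:vertical} is the free $S$-module on $1,y,\dots,y^{e-2}$. In this quotient, for $j\ge e-1$, we have
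\[
y^j=\sum_{i=0}^{e-2}c_{ji}\,\ell^{j-i}y^i\qquad\text{with }c_{ji}\in\C.
\]
Moreover $\ell^{j-i}\dv_{w[j]}\theta=\dv_{w[i]}(\ell^{j-i}\theta)$. So the relations \eqref{eq:horizontal} with $j\ge e-1$ follow from those with $j\le e-2$. This proves the statement for $G$.

For $G^*$ we substitute $y=u\ell$ and write $h_0=\prod(u-c_i)$. The complement of $\SA$ becomes the product of the complement of $\SB$ with $\C\setminus\{c_1,\dots,c_e\}$, and
\[
g\,y^j\,\ell^w h^{-\alpha}\,\mu\wedge\dif y=\big(g\,\ell^{w[j]}\mu\big)\wedge\big(u^jh_0^{-\alpha}\dif u\big),
\]
where $\ell^w$ and $\mu$ refer to $\SB$. By the K\"unneth formula it suffices to show that the forms $u^jh_0^{-\alpha}\dif u$ with $j\le e-2$ are a basis of the twisted $H^1$ of the second factor.

As $\alpha\notin\Z$, the twisted $H^0$ vanishes, so $H^1$ has dimension $e-1$. Suppose that $Ph_0^{-\alpha}\dif u=\dif(Qh_0^{-\alpha})$ with $P\in\C[u]$ and $Q\in\C[u,1/h_0]$. Comparing orders at the points $c_i$ shows that $Q\in h_0\C[u]$. By the computation of $r_j$, either $P=0$ or $\deg P\ge e-1$. So our $e-1$ forms are independent. The two decompositions are compatible, and the statement for $T$ follows.
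\end{proof}

\subsection{Three lines}

\begin{lemma}\label{lem:lines}
Let $\SB$ consist of three lines in $\C^2$, with weights such that $w_3\notin\Z$ and $N=-2-|w|\in\Z$. If $N<0$, then $G(\SB,w)=0$. If $N\ge0$, then $G(\SB,w)$ has dimension one, and
\[
T(\SB,w)\ne0\quad\Leftrightarrow\quad w_1\in\Z_{\ge0}\ \text{ or }\ w_2\in\Z_{\ge0}.
\]
\end{lemma}

\begin{proof}
Let $p_1,p_2,p_3\in\PP^1$ be the three points. To $g$ of degree $N$ we attach the multivalued form $\eta_g=g\,\ell^w\iota_R\mu$ on $\PP^1$. By Cartan's formula, $g=\dv_w\theta$ corresponds to $-\dif(\ell^w\iota_R\iota_\theta\mu)$. As $\theta$ runs through $\Der(\SB)$, the function $\iota_R\iota_\theta\mu$ runs through the multiples of $f$. Hence $G(\SB,w)$ is the space of forms $\eta_g$ with $g\in S_N$, modulo the differentials of the functions
\[
\Phi=Pf\ell^w,\qquad P\in S_{N-1}.
\]
The space $G^*(\SB,w)$ has the same description with $S[1/f]$ in place of $S$. Since $w_3\notin\Z$, the map $P\mapsto\dif\Phi$ is injective. This gives the dimension of $G(\SB,w)$.

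Suppose that $w_1\in\Z_{\ge0}$; the case of $w_2$ is symmetric. Then $\eta_g$ is regular at $p_1$. In the coordinate $u=\ell_3/\ell_2$ it is a finite combination of forms $u^{w_3+i}\dif u$ with $i\in\Z$, and each of these is exact. So $T(\SB,w)=G(\SB,w)$.

Now suppose that no weight lies in $\Z_{\ge0}$. Let $\eta_g=\dif\Phi$ with $g\in S_N$ and $0\neq P\in S[1/f]$, and let $o_i\in w_i+\Z$ be the order of $\Phi$ at $p_i$. If $o_i\ne0$, then $\dif\Phi$ has order $o_i-1$, so $o_i\ge w_i+1$. If $o_i=0$, then $w_i$ is an integer, hence negative, and again $o_i\ge w_i+1$. Therefore $P$ is a polynomial and $T(\SB,w)=0$.
\end{proof}

\section{Poincar\'e series}\label{sec:series}

\subsection{A family of free arrangements}

For $a,b\ge3$ consider the arrangement of $d=a+b+1$ hyperplanes
\[
f_{a,b}=x_1x_2(x_1+x_2)(x_1^{a-1}-x_3^{a-1})(x_2^{b-1}-x_4^{b-1}).
\]

\begin{proposition}\label{prop:family}
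The arrangement $f_{a,b}$ is free. For $1\le k<d$, the dimension of $T^4_k$ is the number of pairs of integers $(i,j)$ with
\[
0\le i\le a-3,\qquad 0\le j\le b-3,\qquad i+j\le k-4,
\]
for which $i+1-ak/d$ or $j+1-bk/d$ is a non-negative integer.
\end{proposition}

\begin{proof}
The arrangement arises from the free arrangement $\SB$ of the three lines $x_1,x_2,x_1+x_2$ by attaching two pencils, with $e=a-1$ and $e=b-1$. Put $\alpha=k/d$. By \eqref{eq:equal} and two applications of Proposition \ref{prop:attach},
\[
T^4_k\simeq\bigoplus_{i=0}^{a-3}\ \bigoplus_{j=0}^{b-3}T\big(\SB,\ (i+1-a\alpha,\ j+1-b\alpha,\ -\alpha)\big).
\]
The summand with index $(i,j)$ has $N=k-4-i-j$. Lemma \ref{lem:lines} gives the result.
\end{proof}

\subsection{An arrangement of prime degree}

Let $W\subset\C^3$ be the plane of vectors with coordinate sum zero. Then $V=W\otimes W\simeq\C^4$ is the space of $3\times3$ matrices $(x_{ij})$ whose rows and columns sum to zero. The bracelet is the arrangement $\SB$ of the nine hyperplanes $x_{ij}=0$ in $V$. In the next two lemmas $S=\C[V]$, and indices are read modulo $3$.

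\begin{lemma}\label{lem:cubic}
Modulo multiples of $R$, the fields in $\Der(\SB)$ with cubic coefficients form a space of dimension at most $4$.
\end{lemma}

\begin{proof}
For such a field $\theta$ write $\theta(x_{ij})=c_{ij}x_{ij}$ with $c_{ij}\in S_2$. For each $i$ we have $\sum_jc_{ij}x_{ij}=0=\sum_jx_{ij}$, and any two entries of a row are linearly independent. The same holds for columns. Hence there are unique linear forms $\rho_i$ and $\sigma_j$ with
\[
c_{i,j+1}-c_{ij}=\rho_i\,x_{i,j+2},\qquad c_{i+1,j}-c_{ij}=\sigma_j\,x_{i+2,j}.
\]
They all vanish exactly when $\theta\in S_2R$. Computing the mixed second difference of $(c_{ij})$ in two ways gives, for all $p$ and $q$,
\begin{equation}\label{eq:square}
\rho_{p+2}\,x_{p+2,q}-\rho_{p+1}\,x_{p+1,q}=\sigma_{q+2}\,x_{p,q+2}-\sigma_{q+1}\,x_{p,q+1}.
\end{equation}

Let $e_1,e_2,e_3$ be the standard basis of $\C^3$, and define $K_i:W\to W$ by $K_iv=v_i(e_{i+1}-e_{i+2})$. These three nilpotent maps have distinct kernels, so they form a basis of $\mathfrak{sl}(W)$. Equation \eqref{eq:square} says that
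\[
\xi=\sum_i\rho_i\,K_i\otimes1-\sum_j\sigma_j\,1\otimes K_j
\]
satisfies $\xi(x)\,x=0$ for all $x\in V$. The determinant is a non-degenerate quadratic form on $W\otimes W$, and it gives
\[
\mathfrak{sl}(W)\oplus\mathfrak{sl}(W)=\mathfrak{so}(V)\simeq\wedge^2V^*.
\]
So $\xi$ is a $2$-form with linear coefficients and $\iota_R\xi=0$, and it determines $\rho$ and $\sigma$. By exactness of the Koszul complex, $\xi\in\iota_R(\wedge^3V^*)$. This space has dimension $4$.
\end{proof}

\begin{lemma}\label{lem:chi}
The complement of the bracelet in $\PP(V)$ has Euler characteristic $-5$.
\end{lemma}

\begin{proof}
Let $C\subset\PP(W)$ be the set of points with non-zero coordinates, so $\chi(C)=-1$. The matrices of rank one in the complement form a copy of $C\times C$. If the rank is two, the three rows define three distinct points of $C$. Since the rows sum to zero, every such triple comes from exactly one point of $\PP(V)$. The Euler characteristic is therefore $(-1)^2+(-1)(-2)(-3)=-5$.
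\end{proof}

\begin{proposition}\label{prop:prime}
The arrangement $f=(x_{11}^2-y^2)\prod_{i,j}x_{ij}$ of $11$ hyperplanes in $V\times\C$ satisfies
\[
\dim\SH^5_7\ge6,\qquad\dim\SH^5[1/f]_7=5.
\]
In particular $T^5_7\ne0$.
\end{proposition}

\begin{proof}
This arrangement arises from $\SB$ by attaching a pencil with $e=2$. Give all hyperplanes the weight $-7/11$. By \eqref{eq:equal} and Proposition \ref{prop:attach},
\[
\SH^5_7\simeq G(\SB,w[0]),\qquad |w[0]|=-9\cdot\tfrac7{11}+1-2\cdot\tfrac7{11}=-6.
\]
So $N=2$, and this space is the quotient of $S_2$ by the weighted divergences of the cubic fields in $\Der(\SB)$. By \eqref{eq:euler} and Lemma \ref{lem:cubic}, its dimension is at least $10-4=6$.

The arrangement is essential. Its projective complement is the product of that of $\SB$ with $\C\setminus\{\pm1\}$, so it has Euler characteristic $5$ by Lemma \ref{lem:chi}. Lemma \ref{lem:log} and Theorem \ref{thm:nonres} give $\dim\SH^5[1/f]_7=\dim H^4(F)_7=5$.
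\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Part (1)}
Let $j\ge d-1$ and $\lambda=1-j/d$. Then $\lambda\le1/d$. Hence $\lambda m_X\le1$ for every edge, and $\lambda m_X<1$ if $X$ is a hyperplane. So Theorem \ref{thm:bath} applies. By Lemma \ref{lem:log}, the hypothesis of Proposition \ref{prop:descent} holds with $j_0=d-1$, and (1) follows.

\subsection{Part (2)}
The vanishing is Proposition \ref{prop:tame}. If $d$ is prime, then $0<m_X<d$ for every edge $X\ne0$, so $(1-k/d)m_X$ is never an integer. Thus $T^p=0$ for all $p$, and $\delta_2=0$ by (1).

\subsection{Part (3)}
The arrangements in Proposition \ref{prop:volume} are indecomposable and have $\delta_2\ne0$. They arise from three lines by attaching pencils, so they are free by Proposition \ref{prop:attach}.

For $c\ge3$, apply Proposition \ref{prop:family} to $f_{3,3c-1}$ and $k=c+1=d/3$. The admissible pairs are $(0,j)$ with $0\le j\le c-3$. Hence $\delta_2$ has rank at least $c-2$.

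Finally consider $f_{4,5}$, for which $d=10$, $i\le1$ and $j\le2$. The number $4k/10$ is an integer only for $k=5$. We then need $i\ge1$ and $i+j\le1$, which leaves $(1,0)$. The number $5k/10$ is an integer for even $k$. We then need $k/2-1\le j\le2$ and $i+j\le k-4$, which leaves $k=6$ and $(0,2)$. By (1) there is no torsion in degrees $\ge d$, so the series of $T^4$ is $t^5+t^6$.

\subsection{Part (4)}
This is Proposition \ref{prop:prime}. \qed

\section{Proof of Corollaries \ref{cor:top} and \ref{cor:free}}\label{sec:cor}

Let $f$ define an arrangement and let $1\le k<d$. We have $(E_2^n)_k=\SH^n_k$ by Proposition \ref{prop:descent}. Since $A^n=\Omega^n$, Lemma \ref{lem:divide} applies to every $\xi\in\Omega^{n-1}_k$. Together with \eqref{eq:page2} it gives
\[
(E_2^n)_{k+d}=\SH^n_{k+d}/f\SH^n_k.
\]
By Theorem \ref{thm:bath} and Lemma \ref{lem:log} we have $\SH^n_{k+d}\simeq H^{n-1}(F)_k$. By Proposition \ref{prop:descent} the kernel of $f$ on $\SH^n_k$ is $T^n_k$. Adding dimensions proves Corollary \ref{cor:top}.

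Now let $f$ define a locally quasi-homogeneous free divisor. For $j\ge d$ we have $\lambda=1-j/d\le0$, so $\lambda-i\le-2$ for all $i\ge2$. By Theorem \ref{thm:free} and Lemma \ref{lem:log}, Proposition \ref{prop:descent} applies with $j_0=d$. This proves Corollary \ref{cor:free}. \qed

\end{document}
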